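# Unique continuation for the Benjamin–Bona–Mahony equation at the critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a solution of the BBM equation on the line or on a circle, with arbitrary data in $H^{1/2}$, is constant as soon as it is constant on a space–time set of positive measure. The exponent $1/2$ is sharp. This answers a question of Capistrano-Filho, Gonzalez Martinez and Nascimento, who treated $H^1$ data on the circle and open sets. The theorem also holds for data with small jumps, under a condition that is optimal up to a constant factor. We also prove Rosier's small-data unique continuation conjecture with the open set replaced by a single point.

## 1. Introduction

Let $M$ be $\mathbb R$ or a circle $\mathbb R/L\mathbb Z$, and let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We write the BBM equation $u_t-u_{xxt}+u_x+uu_x=0$ as

$$u_t=-\psi_x,\qquad \psi=(1-\partial_x^2)^{-1}f(u),\qquad f(u)=u+\tfrac12u^2. \tag{1}$$

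A *solution* is a real $u\in C(\mathbb R;L^2(M))$ satisfying (1), and $u_0=u(\cdot,0)$. We use $\|g\|_{H^1}^2=\int_M(g^2+g_x^2)$.

### Previous results

Rosier and Zhang [RZ, Theorem 3.1] proved that an $H^1(\mathbb T)$ solution vanishing on an open space–time strip is zero if $\int u_0\ge0$ and $\|u_0\|_\infty<3$. Rosier [R] conjectured the same conclusion for all small $H^1$ data. The level $u=-1$, where $f$ has its minimum, can be treated by positivity [RZ, SF, HP].

The best result known to us is due to Capistrano-Filho, Gonzalez Martinez and Nascimento [CGN, Theorems 1.1 and 1.2]:

> An $H^1(\mathbb T)$ solution that equals a constant $C$ on an open strip is identically $C$. It suffices that $u(x_0,t)=C$ and $\psi(x_0,t)=f(C)$ at one point $x_0$, for $t$ in an interval.

On the line they prove that an $H^1$ solution with fixed compact support during a time interval is zero [CGN, Proposition 2.6].

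In the other direction, for an interval $A$ and $C\ne-1$, the step profile

$$u=C-2(1+C)\mathbf 1_A \tag{2}$$

is a stationary solution [RZ, HP, CGN]. On the line, take $C=0$. So unique continuation fails in $H^s$ for $0\le s<1/2$.

Two questions are left open in [CGN, Remark 6.2].

1. Does the observation $u(x_0,t)=C$ alone suffice when $C\neq-1$?
2. Does unique continuation hold in $H^s(\mathbb T)$ for $1/2\le s<1$?

### New results

For $g\in L^2(M)$ define

$$Q(g)=\limsup_{y\to0}\frac{\|g(\cdot+y)-g\|_2^2}{|y|}.$$

Since $|e^{iy\xi}-1|^2\le2|y\xi|$, Plancherel's theorem and dominated convergence show that **$Q=0$ on $H^{1/2}(M)$**. If $g$ is piecewise $H^1$ with finitely many jumps, $Q(g)$ is the sum of the squares of the jumps.

**Theorem A.** *Let $u$ be a solution on $M$.*

1. *For every $C\in\mathbb R$ there is $\varepsilon_0=\varepsilon_0(M,C)>0$ with the following property. If $Q(u_0)<\varepsilon_0$ and $u=C$ on a subset of $M\times\mathbb R$ of positive measure, then $u\equiv C$.*
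2. *If $Q(u_0)=0$ and $u_t=0$ on a subset of $M\times\mathbb R$ of positive measure, then $u$ is constant.*

*In particular, both statements apply to every $u_0\in H^{1/2}(M)$, of any size.*

On the line the only constant solution is $0$.

Theorem A settles Question 2, including the endpoint. For $s\geq 0$, **unique continuation holds in $H^s(M)$ if and only if $s\ge1/2$**.

The condition on $Q$ is also optimal up to a constant factor. The profile (2) has $Q=8(1+C)^2$. On a circle, (1) is invariant under

$$1+u(x,t)\mapsto\lambda\,\bigl(1+u(x,\lambda t)\bigr),\qquad\lambda\ne0, \tag{3}$$

so for $C\ne-1$ one can take $\varepsilon_0(M,C)=(1+C)^2\varepsilon_0(M,0)$.

We deduce Theorem A from the following pointwise statement, which contains [CGN, Theorem 1.2].

**Theorem B.** *For every $q\in\mathbb R$ there is $\varepsilon_1=\varepsilon_1(M,q)>0$ with the following property. Suppose that $Q(u_0)<\varepsilon_1$ and that, for some $x_0$ and all $t$ in a nonempty open interval,*

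$$\psi(x_0,t)=q,\qquad\psi_x(x_0,t)=0.$$

*Then $u$ is constant.*

Our last result is a partial answer to Question 1.

**Theorem C.** *Let $u_0\in H^1(\mathbb T)$ have mean value $\bar u$, and let $C\ne-1$. Suppose that $u(x_0,t)=C$ for all $t$ in a nonempty open interval. Then $u\equiv C$ in each of the following cases:*

- *(a) $|1+\bar u|\ge|1+C|$;*
- *(b) $\|u_0-C\|_{H^1}\le|1+C|/12$;*
- *(c) $\|u_0\|_{H^1}\le\Lambda$, and the same observation holds at a second point $x_1$ with $0<\operatorname{dist}(x_0,x_1)<\delta$, where $\delta=\delta(\Lambda,C)>0$.*

For $C=0$, case (b) is Rosier's conjecture with a single observation point, and case (a) covers all data of nonnegative mean. We do not settle Question 1 for all data.

### Method

We use time analyticity as in [RZ], and a localized form of the monotone weighted Hamiltonian introduced in [CGN]. In [CGN], the limits of this functional as $t\to\pm\infty$ are identified by compactness of the orbit, which comes from conservation of the $H^1$ norm. That argument is not available for rough data.

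Instead we use the fact that the Hamiltonian *density* is, up to a lower-order term, the *flux* of the $H^1$ energy. After removing the frequencies of $u_0$ above $T$, the energy on $[-T,T]$ is small compared with $T$. The time-averaged flux is then almost independent of $x$, so the two limits almost agree. When $Q(u_0)=0$ they agree exactly. When $Q(u_0)>0$ is small, a compensated compactness argument shows that the averaged flux can only approach two values, which closes the gap.

The high–low splitting goes back to Bourgain and was used for BBM in [BT].

## 2. Preliminaries

We regard functions on a circle as periodic functions on $\mathbb R$. In both geometries $(1-\partial_x^2)^{-1}$ is then convolution on $\mathbb R$ with $G(x)=\frac12e^{-|x|}$. By Young's inequality, $u\mapsto G'*f(u)$ is locally Lipschitz on $L^2(M)$, so solutions are unique. Set

$$U=1+u,\qquad\Psi=\psi+\tfrac12=G*(U^2/2)\ge0.$$

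**Lemma 1.** *Let $g\in L^2(M)$ and $Q(g)<\varepsilon$. For every sufficiently large $T$ there is $h$ such that*

$$\|g-h\|_{H^1}^2\le2\varepsilon T,\qquad\|h\|_2^2\le\varepsilon/T,\qquad\|h\|_4^4\le K\varepsilon^2/T, \tag{4}$$

*where $K$ depends only on $M$. In particular $g\in L^4$.*

*Proof.* Put $g_\delta(x)=\delta^{-1}\int_0^\delta g(x+y)\,dy$. For small $\delta$,

$$\|g_\delta\|_2\le\|g\|_2,\qquad\|g-g_\delta\|_2^2\le\varepsilon\delta,\qquad\|g_\delta'\|_2^2\le\varepsilon/\delta.$$

The inequality $\|d\|_4^4\le K\|d\|_2^3\|d\|_{H^1}$ gives $\|g_{\delta/2}-g_\delta\|_4\le K\varepsilon^{1/2}\delta^{1/4}$. Summing over the scales $2^{-k}\delta$ gives the same bound, with a larger $K$, for $\|g-g_\delta\|_4$. Take $h=g-g_{1/T}$. ∎

**Lemma 2.** *Let $u_0,h\in L^2\cap L^4$ with $u_0-h\in H^1$. The solution with datum $u_0$ exists globally. The maps $t\mapsto v(t):=u(t)-h\in H^1$ and $t\mapsto\psi(t)\in H^2$ are real analytic. With $r=f(u)-f(v)=Uh-\frac12h^2$,*

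$$v_{xt}=f(u)-\psi=\tfrac12U^2-\Psi,\qquad\frac12\frac d{dt}\|v\|_{H^1}^2=\int_Mv_xr. \tag{5}$$

*Proof.* The map $v\mapsto f(v+h)$ is a continuous polynomial from $H^1$ to $L^2$. Hence $v_t=-\psi_x$ is a polynomial ODE in $H^1$. Picard iteration in complex time gives a local analytic solution, and $\psi$ is then analytic in $H^2$.

The first identity in (5) is $v_{xt}=-\psi_{xx}$. It gives

$$\frac12\frac d{dt}\|v\|_{H^1}^2=\int\bigl(-v\psi_x+v_x(f(u)-\psi)\bigr)=\int v_xf(u)=\int v_xr,$$

because $\int v_xf(v)=0$. Finally, $r=(1+v)h+\frac12h^2$ satisfies $\|r\|_2\le K_h(1+\|v\|_{H^1})$. Gronwall's inequality gives global existence. ∎

For any $q\in\mathbb R$ define

$$w=\psi-q,\qquad F(s)=f(s)-q,\qquad H(s)=\tfrac12s^2+\tfrac16s^3-qs,$$

$$e=\tfrac12(v^2+v_x^2),\qquad j=H(v)-vw.$$

Then $H'=F$, $u_t=v_t=-w_x$, $F(u)=w-w_{xx}$ and $v_{xt}=F(v)+r-w$. Consequently

$$\partial_tH(u)=\tfrac12\partial_x(w_x^2-w^2), \tag{6}$$

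$$e_t=j_x+v_xr. \tag{7}$$

By Lemma 2, every term here is continuous in $t$ with values in $L^1_{\rm loc}$. For $h=0$ these are the classical conservation laws of BBM [O].

The next lemma is needed only when $Q(u_0)>0$. It is in the spirit of the compensated compactness of Murat and Tartar. Weak-type estimates are used in a similar way in [DR].

**Lemma 3.** *Let $\Omega$ be a bounded open set in the $(x,\tau)$-plane. Let $g_n\in L^1(\Omega)$ tend to $0$ in $\mathcal D'(\Omega)$, and suppose that*

$$\partial_\tau g_n=\partial_xa_n,\qquad\partial_xg_n=\partial_\tau b_n+\partial_xc_n+s_n.$$

*If $a_n,c_n\to0$ in $L^1(\Omega)$ and $b_n,s_n$ are bounded in $L^1(\Omega)$, then $g_n\to0$ in measure.*

*Proof.* It suffices to work on a ball $B\Subset\Omega$. Extend $a_n,b_n,c_n,s_n$ by zero, mollify all functions on a sufficiently small scale depending on $n$, and shrink $\Omega$ slightly. We may thus assume that $a_n,b_n,c_n,s_n$ are smooth and supported in a fixed bounded set.

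Fix $\lambda>0$, let $\Delta_\lambda=\partial_x^2+\lambda^2\partial_\tau^2$, and define by Fourier multipliers

$$p_n=\Delta_\lambda^{-1}\bigl[\partial_x\partial_\tau(\lambda^2a_n+b_n)+\partial_x^2c_n\bigr].$$

The operators $\partial_i\partial_j\Delta^{-1}$ are of weak type $(1,1)$ [St, Chapter II]. Rescaling $\tau$ therefore gives, for $\sigma>0$ and an absolute constant $K$,

$$\sigma\,\bigl|\{|p_n|>\sigma\}\bigr|\le K\bigl(\lambda\|a_n\|_1+\lambda^{-1}\|b_n\|_1+\|c_n\|_1\bigr). \tag{8}$$

The same bound holds for $p_n*\phi_\kappa$, where $\phi_\kappa$ is a standard mollifier, since convolution commutes with multipliers.

The Fourier transforms of the $p_n$ are uniformly bounded. So $k_n=g_n-p_n$ is bounded in $\mathcal D'(\Omega)$, and it satisfies $\Delta_\lambda k_n=\partial_xs_n$ in $\Omega$.

Let $\Gamma$ be the fundamental solution of $\Delta_\lambda$. Since $\partial_x\Gamma\in L^1_{\rm loc}$, the sequence $(\partial_x\Gamma)*s_n$ is precompact in $L^1_{\rm loc}$ by the Kolmogorov–Riesz theorem. The differences $k_n-(\partial_x\Gamma)*s_n$ are $\Delta_\lambda$-harmonic and bounded in $\mathcal D'(\Omega)$, hence precompact for locally uniform convergence. Thus $(k_n)$ is precompact in $L^1_{\rm loc}(\Omega)$.

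Now write

$$g_n=(p_n-p_n*\phi_\kappa)+(k_n-k_n*\phi_\kappa)+g_n*\phi_\kappa.$$

For fixed small $\kappa$, the last term tends to $0$ uniformly on $B$ as $n\to\infty$. The middle term tends to $0$ in $L^1(B)$ as $\kappa\to0$, uniformly in $n$. By (8),

$$\limsup_n\bigl|B\cap\{|g_n|>\sigma\}\bigr|\le\frac{K\sup_n\|b_n\|_1}{\lambda\sigma}.$$

Let $\lambda\to\infty$. ∎

## 3. Proof of Theorem B

Assume $Q(u_0)<\varepsilon\le1$ and $x_0=0$. In this section **$K$ denotes constants depending only on $M$ and $q$**. We impose finitely many smallness conditions on $\varepsilon$, depending only on $M$ and $q$. They define $\varepsilon_1$.

By Lemmas 1 and 2, the hypothesis extends analytically to

$$w(0,t)=w_x(0,t)=0\qquad\text{for all }t\in\mathbb R. \tag{9}$$

We have $q+\frac12=\Psi(0,t)\ge0$. If this number is zero, then $U=0$ because $G>0$, and we are done. So assume $\beta:=\sqrt{1+2q}>0$. Then $F(u)=\frac12(U^2-\beta^2)$.

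Let $I=(0,1)$. Since $|G'|\le G$ and $G(x-y)\le e^{|x|}G(y)$, we have for all $x$ and $t$

$$|w_x(x,t)|\le\Psi(x,t)\le\tfrac12\beta^2e^{|x|},\qquad\int_IU^2\,dx\le K. \tag{10}$$

For large $T\ge1$, let $h$ be given by Lemma 1 for $g=u_0$. Let $v,r,e,j$ be as in Section 2. These functions depend on $T$, whereas $u$ and $w$ do not.

### Step 1. The energy on $[-T,T]$

Define the finite quantities

$$E=\max_{|t|\le T}\|v(t)\|_{H^1}^2,\qquad Y=\int_{-T}^T\!\int_MU^2h^2,\qquad\rho=\int_{-T}^T\!\int_Mr^2.$$

We claim that, if $\varepsilon$ is small enough,

$$E\le K\varepsilon T,\qquad Y+\rho\le K\varepsilon. \tag{11}$$

Let $P(x)=\int_{-T}^T\Psi(x,t)\,dt$. We first show that

$$0\le P\le K(T+E). \tag{12}$$

On a circle this follows from (10). On the line, $\Psi\le1+G*u^2$, so

$$\int_x^{x+T}\Psi(y,t)\,dy\le T+\|u(t)\|_2^2\le T+2E+2.$$

Hence the average of $P$ over $[x,x+T]$ is at most $2(T+2E+2)$. Also $P'=v(-T)-v(T)$, so $P(x)$ differs from this average by at most $\sqrt T\,\|P'\|_2\le2\sqrt{TE}$. This proves (12).

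Integrating the first identity in (5) in time gives

$$\frac12\int_{-T}^TU^2\,dt=v_x(T)-v_x(-T)+P.$$

This identity takes the place of an $L^\infty$ bound on $u$. Multiply it by $h^2$ and use (4) and (12):

$$Y\le4\sqrt E\,\|h\|_4^2+2\|P\|_\infty\|h\|_2^2\le K\varepsilon(1+E/T).$$

Since $r^2\le2U^2h^2+\frac12h^4$, we also get $\rho\le K\varepsilon(1+E/T)$.

The second identity in (5) gives $E\le2\varepsilon T+2\sqrt{ET\rho}$. Therefore

$$E\le4\varepsilon T+4T\rho\le K\varepsilon(T+E).$$

If $K\varepsilon\le\frac12$, the last term can be absorbed, and (11) follows.

### Step 2. The averaged energy flux

Define

$$J_T^\pm(x)=\frac1T\int_0^Tj(x,\pm t)\,dt.$$

By (11) and the Cauchy–Schwarz inequality,

$$\max_{|t|\le T}\int_Ie\,dx+\int_{-T}^T\!\int_I|v_xr|\le K\varepsilon T. \tag{13}$$

Integrating (7) in time therefore gives

$$\|(J_T^\pm)'\|_{L^1(I)}\le K\varepsilon. \tag{14}$$

By (9), $v_t(0,t)=0$ and $w(0,t)=0$. Thus $j(0,t)=H(v(0,0))$ for every $t$, and $J_T^+(0)=J_T^-(0)$. Hence

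$$\|J_T^+-J_T^-\|_{L^\infty(I)}\le K\varepsilon. \tag{15}$$

Next we compare $H(v)$ with $H(u)$. By Taylor's formula,

$$|H(u)-H(v)|=\bigl|F(u)h-\tfrac12Uh^2+\tfrac16h^3\bigr|\le K\bigl(|h|+U^2|h|+|h|^3\bigr).$$

Using (4), (10) and (11), we obtain

$$\int_{-T}^T\!\int_I|H(u)-H(v)|\le K\bigl(T\|h\|_2+\sqrt{TY}+T\|h\|_2\|h\|_4^2\bigr)\le K\sqrt T. \tag{16}$$

### Step 3. A local monotone Hamiltonian

Put

$$N(t)=\int_I(1-x)H(u(x,t))\,dx,\qquad D(t)=N(t)-N(-t)\quad(t\geq0).$$

Since $w(0,t)=0$, we have $\int_Iw^2\le\frac12\int_Iw_x^2$. By (6) and (9),

$$N'(t)=\frac12\int_I(w_x^2-w^2)\,dx\ge\frac16\int_I(w_x^2+w^2)\,dx. \tag{17}$$

So $D$ is nonnegative and nondecreasing. By (10), $D(T)\le KT$.

By (4) and (10), $\|v(t)\|_{L^2(I)}\le K$. Thus (17) gives $\int_{-T}^T\int_I|vw|\le K\sqrt{TD(T)}$. Together with (16), this yields

$$\frac1T\int_{-T}^T\!\int_I|H(u)-j|\le K\sqrt{\frac{1+D(T)}T}. \tag{18}$$

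It follows that

$$\frac12D(T/2)\le\frac1T\int_0^TD(t)\,dt\le\|J_T^+-J_T^-\|_{L^1(I)}+K\sqrt{\frac{1+D(T)}T}.$$

The right side is bounded, by (15) and $D(T)\le KT$. Hence $D$ is bounded. Consequently the right side of (18) tends to $0$, and

$$\frac16\int_{\mathbb R}\!\int_I(w_x^2+w^2)\le D(\infty)\le2\liminf_{T\to\infty}\|J_T^+-J_T^-\|_{L^1(I)}\le K\varepsilon. \tag{19}$$

If $Q(u_0)=0$, and in particular if $u_0\in H^{1/2}$, then $\varepsilon$ is arbitrary. In that case $w=0$ on $I\times\mathbb R$, and one can go directly to Step 5.

### Step 4. The averaged flux has only two limiting values

The zeros of $F$ are $-1\pm\beta$. The corresponding values of $H$ form a set $\Sigma$ of two points at distance $\frac23\beta^3$. We claim that

$$\operatorname{dist}(J_T^\pm,\Sigma)\to0\quad\text{in measure on }I\quad\text{as }T\to\infty. \tag{20}$$

We treat the sign $+$. The other sign follows by applying the result to the solution $u(x,-t)$ of the time-reversed equation, which only changes the signs of the time derivatives below.

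Let $\Omega=I\times(\frac12,1)$, and regard functions of $(x,t)$ as functions on $\Omega$ through $t=T\tau$. By (19),

$$\omega_T:=\int_{T/2}^T\!\int_I(w_x^2+w^2)\longrightarrow0.$$

*First, $F(v)\to0$ in measure on $\Omega$.* The function $\chi=\arctan F$ is bounded and has bounded derivative. From $v_{xt}=F(v)+r-w$ and $v_t=-w_x$ we get

$$\chi(v)F(v)=\partial_t\bigl(\chi(v)v_x\bigr)+\chi'(v)w_xv_x+\chi(v)(w-r).$$

Therefore, by (11),

$$\frac1T\int_{T/2}^T\!\int_IF(v)\arctan F(v)\le\frac KT\Bigl(\sqrt E+\sqrt{TE\omega_T}+\sqrt{T\omega_T}+\sqrt{T\rho}\Bigr)\longrightarrow0.$$

This proves the assertion. With (16), it shows that $\operatorname{dist}(H(u),\Sigma)\to0$ in measure on $\Omega$.

*Second, $g_T:=H(u)-J_T^+\to0$ in measure on $\Omega$.* By (6) and (7), $g_T$ satisfies the equations of Lemma 3 with

$$a_T=\tfrac T2(w_x^2-w^2),\qquad b_T=e/T,\qquad c_T=H(u)-j,\qquad s_T=-v_xr-(J_T^+)'.$$

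Here $\|a_T\|_{L^1(\Omega)}\le\omega_T\to0$, and $c_T\to0$ in $L^1(\Omega)$ by (18). The functions $b_T$ and $s_T$ are bounded in $L^1(\Omega)$ by (13) and (14).

It remains to check that $g_T\to0$ in $\mathcal D'(\Omega)$. For $\phi\in C_c^\infty(I)$, (6) gives

$$\Bigl|\frac d{dt}\int_I\phi H(u)\Bigr|\le\|\phi'\|_\infty\int_I(w_x^2+w^2),$$

which is integrable in time. So $\int_I\phi H(u(t))$ has a limit as $t\to+\infty$. By (18), $\int_I\phi J_T^+$ has the same limit. Both quantities are bounded uniformly for $\phi$ in bounded sets of $C^1$. Dominated convergence in $\tau$ now gives $g_T\to0$ in $\mathcal D'(\Omega)$. Lemma 3 applies along every sequence $T\to\infty$.

The two assertions imply (20), since $J_T^+$ does not depend on $\tau$.

Now take $\varepsilon$ so small that the right side of (15) is at most $\beta^3/3$. Suppose that $J_T^+(x)$ and $J_T^-(x)$ are both within $\sigma<\beta^3/6$ of $\Sigma$. Then they are close to the same point of $\Sigma$, so they differ by at most $2\sigma$. Hence $J_T^+-J_T^-\to0$ in measure, and by (15) also in $L^1(I)$. By (19), $w=0$ on $I\times\mathbb R$.

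### Step 5. Conclusion

Since $w(\cdot,t)$ is $C^1$, we now have $w(1,t)=w_x(1,t)=0$ for all $t$. So $u(x+1,t)$ satisfies (9) with the same $q$ and the same value of $Q$. By induction, $w=0$ for $x\ge0$. Applying this to the solution $u(-x,-t)$ gives $w\equiv0$.

Thus $u_t=0$ and $F(u)=0$. In other words, $U$ is independent of time and takes only the values $\pm\beta$. For small $y$,

$$\|U(\cdot+y)-U\|_1=\frac1{2\beta}\|U(\cdot+y)-U\|_2^2\le\frac{\varepsilon|y|}{2\beta}.$$

So $U$ has total variation at most $\varepsilon/(2\beta)$. If $\varepsilon<4\beta^2$, this is less than $2\beta$, and $U$ cannot take both values. Hence $u$ is constant. ∎

## 4. Proof of Theorem A

By Lemma 1, $u_0\in L^4$. Lemma 2 with $h=u_0$ gives a representative $u(x,t)=u_0(x)+v(x,t)$, where $v$ is jointly continuous and analytic in $t$ for each $x$. For this representative, $u_t=-\psi_x$ everywhere.

In either part of the theorem, Fubini's theorem and analyticity give a set $Z\subset M$ of positive measure such that

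$$u(x,t)=u_0(x),\qquad\psi_x(x,t)=0\qquad(x\in Z,\ t\in\mathbb R).$$

In part 1 we also have $u_0=C$ on $Z$.

The derivative of an $H^1$ function vanishes almost everywhere on its zero set. So, for each $t$, we have $\psi_{xx}(\cdot,t)=0$ almost everywhere on $Z$. Since $\psi-\psi_{xx}=f(u)$, this means that $\psi(\cdot,t)=f(u_0)$ almost everywhere on $Z$.

Choose $x_0\in Z$ at which this equality holds for all rational $t$. By continuity,

$$\psi(x_0,t)=f(u_0(x_0)),\qquad\psi_x(x_0,t)=0\qquad(t\in\mathbb R).$$

Theorem B now gives part 2. It also gives part 1, with $\varepsilon_0(M,C)=\varepsilon_1(M,f(C))$. ∎

## 5. Proof of Theorem C

By (3), the function

$$z(x,t)=\frac{u\bigl(x+x_0,\,t/(1+C)\bigr)-C}{1+C}$$

solves (1). By analyticity, $z(0,t)=0$ for all $t$.

From now on $\psi=(1-\partial_x^2)^{-1}f(z)$ and $H(z)=\frac12z^2+\frac16z^3$. We write $\langle\cdot\rangle$ for the mean over $\mathbb T$. By (1), (5) and (6) with $h=0$ and $q=0$, the quantities $m=\langle z\rangle$, $\|z\|_{H^1}$ and $\langle H(z)\rangle$ are conserved.

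### Time averages

The closure $X$ of the orbit in $C(\mathbb T)$ is compact. The map $z\mapsto\psi$ is continuous from $X$ to $C^2(\mathbb T)$. Every element of $X$ has mean $m$ and satisfies $z=\psi_x=0$ at $x=0$.

As in the Krylov–Bogolyubov construction, let $\mu$ be a weak limit, along a sequence $T\to\infty$, of the probability measures $T^{-1}\int_0^T\delta_{z(t)}\,dt$ on $X$. Write $\mathbb E$ for integration against $\mu$, and $\|\cdot\|_\mu$ for the $L^2(\mu)$ norm.

If $\Phi\in C(X)$ and $\Phi(z(t))$ is the time derivative of a bounded function, then $\mathbb E\Phi=0$. We apply this to the mass and energy laws.

Since $z_t=-\psi_x$, the function $x\mapsto\mathbb E\psi(x)$ is constant. Hence $\mathbb Ef(z(x))=\mathbb E(\psi-\psi_{xx})(x)$ is constant too. It vanishes at $x=0$, so it vanishes everywhere. With $S=\mathbb E\langle z^2\rangle$, this gives

$$m=-S/2,\qquad\mathbb E\langle(1+z)^2\rangle=1. \tag{21}$$

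By (7), $\frac d{dt}\int_0^xe=(H(z)-z\psi)(x)$, because the flux vanishes at $x=0$. Therefore

$$\mathbb E\langle H(z)-z\psi\rangle=0. \tag{22}$$

*To prove $z\equiv0$, it suffices to show that $S=0$.* Indeed, in that case $0\in X$, so $z(t_n)\to0$ uniformly along some sequence of times. As in [RZ], the conserved quantity $\langle H(z)\rangle$ must then be zero. For large $n$ we have $|z(t_n)|\le1$, hence $H(z(t_n))\ge z(t_n)^2/3$. So $z(t_n)=0$, and $z\equiv0$ by uniqueness.

### Case (a)

The hypothesis says that $|1+m|\ge1$. By (21),

$$1=(1+m)^2+\mathbb E\langle(z-m)^2\rangle.$$

So $\mu$-almost every $z$ is constant in $x$. It vanishes at $x=0$, hence $S=0$.

### Case (b)

On $\mathbb T$ we have $\|g\|_\infty^2\le\frac12\coth(\pi)\|g\|_{H^1}^2\le\|g\|_{H^1}^2$. So the hypothesis implies

$$\sup_{x,t}|z(x,t)|\le\tfrac1{12}. \tag{23}$$

We show that (23) alone forces $S=0$. As in the virial identity of [CGN, Remark 6.1], the argument uses the sign of the linear group velocity.

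Let $n=z^2/2$. Let $z_k$, $n_k$ and $f_k=z_k+n_k$ be the Fourier coefficients of $z$, $n$ and $f(z)$, normalized by $z_k=\langle ze^{-ikx}\rangle$. By (21) and (23),

$$\mathbb E\langle n^2\rangle\le S/24^2,\qquad m^2\le S/24^2.$$

*The modes $|k|\ge2$.* Put $S_2=\sum_{|k|\ge2}\mathbb E|z_k|^2$. By Parseval's identity, (22) reads

$$\sum_k\Bigl(\frac12-\frac1{1+k^2}\Bigr)\mathbb E|z_k|^2=\sum_k\Bigl(\frac1{1+k^2}-\frac13\Bigr)\mathbb E[\bar z_kn_k].$$

The term $k=0$ equals $-\frac12m^2$ on the left and, by (21), $-\frac23m^2$ on the right. The terms $k=\pm1$ on the left vanish. For $k\ne0$ the coefficients on the right have modulus at most $\frac13$. Thus

$$\tfrac3{10}S_2\le-\tfrac16m^2+\tfrac13\cdot\tfrac S{24}.$$

Hence $S_2\le\frac5{108}S\le0.047\,S$, and $\sqrt{S_2}\le0.22\sqrt S$.

*The modes $k=\pm1$.* The condition $\psi_x(0)=0$ reads $\sum_{k\ge1}\frac k{1+k^2}\operatorname{Im}f_k=0$. By the Cauchy–Schwarz inequality,

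$$|\operatorname{Im}f_1|^2\le4\Bigl(\frac{\pi^2}6-1\Bigr)\sum_{k\ge2}|f_k|^2\le(1.14)^2\sum_{|k|\ge2}|f_k|^2.$$

Therefore

$$\|\operatorname{Im}f_1\|_\mu\le1.14\bigl(\sqrt{S_2}+\sqrt S/24\bigr)\le0.3\sqrt S.$$

Along the orbit, $\dot z_1=-\frac i2f_1$. Averaging the time derivative of $z_1^2$ gives $\mathbb E[z_1f_1]=0$. Hence

$$\mathbb E\operatorname{Re}(\bar z_1f_1)=2\,\mathbb E[\operatorname{Im}z_1\operatorname{Im}f_1].$$

Since $f_1=z_1+n_1$, the Cauchy–Schwarz inequality gives

$$\|z_1\|_\mu\le\|n_1\|_\mu+2\|\operatorname{Im}f_1\|_\mu\le0.65\sqrt S.$$

Adding all the modes,

$$S=m^2+2\|z_1\|_\mu^2+S_2\le(0.002+0.845+0.047)\,S\le0.9\,S.$$

So $S=0$.

### Case (c)

Suppose that no such $\delta$ exists. After the normalization above, there are nonzero solutions $z^{(\nu)}$, uniformly bounded in $H^1$, and nonzero numbers $d_\nu\to0$, such that

$$z^{(\nu)}(0,t)=z^{(\nu)}(d_\nu,t)=0\qquad(t\in\mathbb R).$$

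By the proof of case (b), each $z^{(\nu)}$ violates (23). Translating in time, we may assume that $\|z^{(\nu)}(\cdot,0)\|_\infty>\frac1{12}$.

The time derivatives $\partial_tz^{(\nu)}$ are uniformly bounded in $H^1$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly on $\mathbb T\times\mathbb R$ to a solution $z$ with $H^1$ data. This solution satisfies $\|z(\cdot,0)\|_\infty\ge\frac1{12}$ and $z(0,t)=\psi_x(0,t)=0$.

Since $\psi^{(\nu)}_x$ vanishes at both $0$ and $d_\nu$,

$$0=\frac1{d_\nu}\int_0^{d_\nu}\psi^{(\nu)}_{xx}\,dx=\frac1{d_\nu}\int_0^{d_\nu}\bigl(\psi^{(\nu)}-f(z^{(\nu)})\bigr)dx\longrightarrow\psi(0,t).$$

By Theorem B with $q=0$, the solution $z$ is constant, hence zero. This contradicts $\|z(\cdot,0)\|_\infty\ge\frac1{12}$. ∎
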